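\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\X{{\cal X}}
\def\D{{\cal D}}
\def\mx{{\mathfrak m}}
\def\mm{{\underline{m}}}
\def\uu{{\underline{u}}}
\def\ttt{{\underline{t}}}
\def\w{\widetilde}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Equivariant Poincar\'e series, codimensions and topology of plane valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
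\maketitle

\begin{abstract}
Campillo, Delgado and Gusein-Zade proved that, for a finite group $G$ acting on the plane, the $G$-Poincar\'e series of a collection of divisorial valuations determines the action and the equivariant topology of the collection. We derive this from the definition of the series by counting dimensions, without a product formula and without the non-equivariant case of the theorem. We also prove the companion theorem on curves, whose statement needs a correction.
\end{abstract}

\section*{Introduction}

The Poincar\'e series of a reducible plane curve singularity is the Alexander polynomial of its link \cite{duke}, and so it determines the topology of the curve \cite{yamamoto}. Campillo, Delgado and Gusein-Zade gave another proof of the latter fact and extended it to divisorial valuations in \cite{FAOM}. In \cite{RMC} they defined a Poincar\'e series equivariant with respect to a finite group $G$. The main theorem of \cite{Ark} says that this series determines the equivariant topology of a collection of divisorial valuations. A second theorem there treats curves, under a restriction on smooth branches. A coarser series and a weaker equivalence were studied in \cite{Doc}, by a more involved argument.

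The proofs in \cite{FAOM,Ark,Doc} write the series as a product of A'Campo type and recognize the resolution graph from the factors. In particular, the proof in \cite{Ark} uses the equivariant product formula of \cite{RMC}, uniqueness of such products in a Grothendieck ring, and the theorem of \cite{FAOM}. The last one rests on another product formula and on a case analysis of the graphs of pairs of divisors.

Our proof of the main theorem (Theorem~\ref{div} below) needs none of these. A bound on one divisorial valuation of a function bounds all the others. Therefore suitable finite sums of coefficients of the series are Euler characteristics of differences of projective spaces, that is, codimensions. Each invariant needed for the topology can be read directly from these codimensions. (For earlier results relating Hilbert functions of plane valuations to Poincar\'e series and topology, see \cite{DGN,Hilb}.) We keep from \cite{FAOM} the reduction to single valuations and pairs. We keep from \cite{Ark} the passage to shifts and to cyclic subgroups, and the construction of a homeomorphism along the blow-ups. Only textbook facts on branches and intersection matrices are used without proof.

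For curves we use one more known result, the non-equivariant product formula of \cite{duke}. Explicit formulas then replace the induction on the number of branches in \cite{FAOM}. An example shows that the theorem on curves in \cite{Ark} fails if its conclusion is taken literally for the union of the given branches. We prove it for the union of all their shifts.

\section{$G$-equivariant modifications}\label{sec1}

Let $\OO=\OO_{\C^2,0}$, with the maximal ideal $\mx$. Let $\pi:(\X,\D)\to(\C^2,0)$ be a modification, i.e.\ a composition of blow-ups of points (the {\em centres}) over the origin. The components $E_\sigma$ of $\D=\pi^{-1}(0)$ are numbered by the vertices of the dual tree $\Gamma$, the first one being $E_{\bf 1}$. Let $\nu_\sigma$ be the divisorial valuation given by $E_\sigma$, so that $\nu_{\bf 1}=\ord$. A {\em curvette} $L_\sigma=\{h_\sigma=0\}$ is the image of a smooth germ $\w L_\sigma$ transversal to $E_\sigma$ at a smooth point of $\D$.

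For any connected union of components, minus the inverse of the intersection matrix is positive definite and has positive entries. For $\D$ itself denote this matrix by $(m_{\sigma\tau})$. If $\w f$ is the strict transform of the divisor of $f\in\OO\setminus\{0\}$, then
\begin{equation}\label{basic}
\nu_\sigma(f)=\sum_\tau m_{\sigma\tau}\,(\w f\cdot E_\tau),\qquad
(f\cdot L_\sigma)=\nu_\sigma(f)+(\w f\cdot\w L_\sigma).
\end{equation}
Thus $m_{\sigma\tau}=\nu_\sigma(h_\tau)$ is the intersection number of curvettes $L_\sigma$ and $L_\tau$ taken at different points. Moreover, for a constant $c$ independent of $f$,
\begin{equation}\label{bound}
\ord f\le\nu_\sigma(f)\le c\,\ord f.
\end{equation}

We use three classical facts on branches \cite{Casas,Wall}. The semigroup of values of a branch determines its multiplicities $e_p$ at the consecutive infinitely near points $p$ and the proximity relations among these points. The semigroup contains all integers $\ge\sum e_p(e_p-1)$. The intersection number of two branches is the sum of the products of their multiplicities at the common points (Noether's formula).

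The next inequality is known: see \cite[Proposition 1.10]{GR}.

\begin{statement}\label{ineq}
One has $m_{\sigma\sigma}m_{\tau\rho}\ge m_{\tau\sigma}m_{\sigma\rho}$. The inequality is strict if and only if $\tau$ and $\rho$ lie in the same connected component of $\Gamma\setminus\{\sigma\}$.
\end{statement}

\begin{proof}
We may assume $\tau\ne\sigma$. The divisor $\sum_\rho(m_{\sigma\sigma}m_{\tau\rho}-m_{\tau\sigma}m_{\sigma\rho})E_\rho$ does not contain $E_\sigma$. Its intersection number is $-m_{\sigma\sigma}$ with $E_\tau$ and zero with every $E_\rho$, $\rho\ne\sigma,\tau$. Now invert the intersection matrix of each connected component of $\Gamma\setminus\{\sigma\}$.
\end{proof}

Let a finite group $G$ act on $(\C^2,0)$. As in \cite{Ark}, we take coordinates in which the action is linear. Suppose that the set of centres is $G$-invariant, so that $G$ acts on $\X$. Call a smooth point $q$ of $\D$ {\em ordinary} if its isotropy group $G_q$ acts trivially on the component through $q$, and {\em special} otherwise. There are finitely many special points. After the first blow-up they are the eigenlines of the non-scalar elements of $G$.

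{\em A component $E\ne E_{\bf 1}$ has at most one special point.} Indeed, its isotropy group $G_E$ fixes the point at which $E$, when created, meets the preceding component, and this point is not a smooth point of $\D$. A finite group of automorphisms of $\P^1$ with a fixed point acts freely outside this point and one other.

\begin{statement}\label{move}
{\rm (a)} Let $q_1,\dots,q_s$ be ordinary points from different orbits. Let $q'_1,\dots,q'_s$ be another such list, with $q'_i$ on the same component as $q_i$. There is an equivariant diffeomorphism of $\X$ which preserves every component, is the identity near the non-ordinary points of $\D$, is holomorphic near each $q_i$, and sends $q_i$ to $q'_i$.

{\rm (b)} Take two $G_q$-invariant germs of $C^\infty$ discs transversal to $\D$ at a smooth point $q$. One is sent to the other by an equivariant diffeomorphism which is the identity on $\D$ and outside a given neighbourhood of $Gq$.
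\end{statement}

\begin{proof}
Near a smooth point $q$ choose coordinates $(z,w)$ in which $\D=\{w=0\}$ and $G_q$ is diagonal. Scale them so that $U=\{|z|,|w|<1\}$ is a small neighbourhood of $q$, disjoint from $gU$ for $g\notin G_q$. Let $\beta$ be a radial bump function with compact support in the unit disc, $0\le\beta\le1$, equal to $1$ near $0$. For a $G_q$-invariant graph $z=a(w)$ and $0<\eps\le1$ consider the map
$$
(z,w)\mapsto\bigl(z+\beta(z)\beta(w/\eps)\,a(w),\ w\bigr).
$$
It commutes with $G_q$, and it is a diffeomorphism of $U$ if $|a(w)|\max|d\beta|<1$ for $|w|<\eps$. Extend it to $GU$ by equivariance and by the identity elsewhere.

Each disc in (b) is such a graph with $a(0)=0$. For small $\eps$ our map sends the germ $\{z=0\}$ to it. This proves (b).

If $q$ is ordinary, then $G_q$ acts trivially on $z$, and $a$ can be any small constant. The map is then a translation near $q$. Let $F\subset\D$ be a finite invariant set containing the non-ordinary points, and let $E$ be a component. Since $E\setminus F$ is connected, a composition of such maps, all equal to the identity near $F$, takes any of its points to any other. Move the points $q_i$ one at a time, including in $F$ the current orbits of the others: first off all the orbits $Gq'_l$, and then to their destinations. This proves (a).
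\end{proof}

Let $v_1,\dots,v_r$ be curve or divisorial valuations. We number their shifts by the $G$-set $I=G\times\{1,\dots,r\}$: for $j=(g,i)$ put $v_j(f)=v_i(f\circ g)$. Repetitions are allowed. Let $e_j$ be the least value of $v_j$ on $\mx$.

In the divisorial case, let $\X$ be the minimal modification with components $E_{\sigma_j}$ such that $v_j=\nu_{\sigma_j}$, $j\in I$. We write $j$ for $\sigma_j$ in the subscripts of $m$. Let $S_j$ be the semigroup of a curvette $L_{\sigma_j}$. Its least positive element is $m_{{\bf 1}j}=e_j$.

\begin{definition}
Represent each of the divisorial valuations $v_1,\dots,v_r$ by two generic curvettes. Here this means that the $2r$ corresponding points of $\D$ are ordinary and lie in different orbits, and that each curvette is invariant under the isotropy group of its point. Two collections are {\em $G$-topologically equivalent} if a germ of an equivariant homeomorphism takes the curvettes of the first one to the corresponding curvettes of the second.
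\end{definition}

The following theorem is a numerical form of the criterion in \cite{Ark}, and its proof follows the same induction.

\begin{theorem}\label{top}
Let $\{v_i\}$ and $\{v'_i\}$ be collections of $r$ divisorial valuations on the same $G$-plane. Suppose that, for all $j,k\in I$,
\begin{enumerate}
\item[\rm 1)] $S_j=S'_j$ and $m_{jk}=m'_{jk}$;
\item[\rm 2)] for each linear eigenfunction $x$ of a non-scalar element of $G$, one has $v_j(x)=e_j$ if and only if $v'_j(x)=e_j$.
\end{enumerate}
Then there is an equivariant diffeomorphism $\psi:(\X,\D)\to(\X',\D')$ with $\psi(E_{\sigma_j})=E_{\sigma'_j}$ which identifies the dual graphs, including self-intersections and the partial order of the blow-ups. The collections are $G$-topologically equivalent.
\end{theorem}

\begin{proof}
Let $E(p)$ be the component created by blowing up $p$. Then $E_{\sigma_j}=E(p_j^{l_j})$ for a chain of centres $p_j^0=0$, $p_j^{a+1}\in E(p_j^a)$. Call $a$ the level of $p_j^a$. By Noether's formula, $m_{jk}$ is a sum over the common initial part of the chains of $j$ and $k$. The summands are positive and are determined by $S_j$ and $S_k$. Hence $m_{jk}$ determines the length of the common part (for $k=j$, the number $l_j$). So 1) shows that $p_j^a\mapsto p_j^{\prime\,a}$ is a well defined equivariant bijection $p\mapsto p'$ of the sets of centres, preserving levels and proximity. For a linear function $x$, one has $v_j(x)>e_j$ exactly when $l_j\ge1$ and $p_j^1$ is the line $\{x=0\}$. So 2) shows that $p'=p$ for the special centres of level $1$.

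Let $\X_a$ be the result of blowing up all centres of level less than $a$. We construct equivariant diffeomorphisms $\X_a\to\X'_a$ which send each existing component $E(p)$ to $E(p')$, send each centre $q$ of level $a$ to $q'$, and are holomorphic near these $q$. For $a=0$ take the identity. The map for $a$ lifts to a map $\psi:\X_{a+1}\to\X'_{a+1}$, holomorphic near the new components.

Let $q$ be a centre of level $a+1$. The points $\psi(q)$ and $q'$ lie on the same components and have the same isotropy group. If they lie on two components, they coincide. Otherwise they are both special or both ordinary. Special ones coincide too: for $a=0$ by 2), and for $a>0$ because the component has only one special point. For the ordinary ones, correct $\psi$ by Statement~\ref{move}(a) applied to representatives of their orbits. This completes the induction.

Finally, by parts (a) and (b) of Statement~\ref{move}, we can make $\psi:\X\to\X'$ match the strict transforms of the chosen curvettes. Contracting $\D$ and $\D'$ gives the homeomorphism.
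\end{proof}

\section{$G$-Poincar\'e series and eigenfunctions}\label{sec2}

We recall the definition from \cite{RMC}. The group acts on $\OO$ by $g^*f=f\circ g^{-1}$, and hence on the projectivization $\P\OO$. Let $f\in\P\OO$ have finite values $v_j(f)$ for all $j\in I$. Denote by $T_f$ the $G$-set $Gf$ in which each point $h$ is labelled by the vector $(v_1(h),\dots,v_r(h))$ and by the character of $G_h$ on the line $\C h$. Such labelled $G$-sets are called $(G,r)$-sets.

\begin{definition}
The {\em $G$-Poincar\'e series} of the collection is the element
$$
P^G_{\{v_i\}}=\int_{\P\OO/G}T_f\,d\chi=\sum_T\chi\bigl(\{f:T_f\cong T\}/G\bigr)\,[T]
$$
of the Grothendieck ring of locally finite $(G,r)$-sets. The sum is over the isomorphism classes of transitive $(G,r)$-sets.
\end{definition}

The number of orbits of a given type is additive, so the series determines the coefficient of each $[T]$. Here $\chi$ is the additive Euler characteristic. It is computed by imposing the given conditions on jets of a sufficiently high order. In particular, for subspaces $B\subset A$ of $\OO$ with $A\cap\mx^N\subset B$ for some $N$,
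\begin{equation}\label{codim}
\chi(\P A\setminus\P B)=\dim A/B.
\end{equation}

For $g\in G$ and $\lambda\in\C^*$ let $\OO^{g,\lambda}=\{f\in\OO:g^*f=\lambda f\}$. Thus $\OO^{1,1}=\OO$.

\begin{statement}\label{marks}
For all $g$, $\lambda$ and $\uu\in\Z_{\ge0}^I$, the series $P^G_{\{v_i\}}$ determines the Euler characteristic of the set
$Y=\{f\in\P\OO^{g,\lambda}: v_j(f)=u_j\mbox{ for all }j\in I\}$.
\end{statement}

\begin{proof}
The action and the labels on $T_f$ show which points of the orbit $Gf$ belong to $Y$. So the number of these points is a function $N(T_f)$ of the class of $T_f$. The Fubini formula for $Y\to\P\OO/G$ gives $\chi(Y)=\sum_TN(T)\,\chi(\{f:T_f\cong T\}/G)$. (Compare \cite[Statements 1 and 2]{RMC}.)
\end{proof}

\section{Topology of sets of divisors from the $G$-Poincar\'e series}\label{sec3}

\begin{theorem}\label{div}
The $G$-Poincar\'e series of a collection of divisorial valuations determines the representation of $G$ on $\C^2$ up to isomorphism, and the collection up to $G$-topological equivalence.
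\end{theorem}

\begin{proof}
Put $J_j(u)=\{f\in\OO:v_j(f)\ge u\}$. By (\ref{bound}), if one of the values $v_j(f)$ is bounded, then all of them are. So each of the two sets below is a finite disjoint union of sets from Statement~\ref{marks}. By (\ref{codim}), the series determines the numbers
\begin{align}
d_j^{g,\lambda}(u):=\chi\{f\in\P\OO^{g,\lambda}:v_j(f)=u\}
&=\dim\frac{J_j(u)\cap\OO^{g,\lambda}}{J_j(u+1)\cap\OO^{g,\lambda}}\,,\label{one}\\
\chi\{f\in\P\OO:v_j(f)\ge a,\ v_k(f)<b\}
&=\dim\frac{J_j(a)}{J_j(a)\cap J_k(b)}\,.\label{two}
\end{align}
We recover from them the representation and the data of Theorem~\ref{top}. Fix $j\in I$ and write $d=d_j^{1,1}$, $M=m_{jj}$, $e=e_j$.

\smallskip
{\bf 1.} {\em $M$ is the least $u$ with $d(u)\ge2$, and $S_j=\{u:d(u)>0\mbox{ or }u\ge M\}$.}

Let $L$ be a curvette of $E_{\sigma_j}$. By (\ref{basic}), $(f\cdot L)\ge v_j(f)$. If $v_j(f)<M$, then $\w f$ does not meet $E_{\sigma_j}$, and equality holds. So for $u\le M$ the ideal $J_j(u)$ is also given by the condition $(f\cdot L)\ge u$. Hence, for $u<M$, $d(u)$ is $1$ if $u\in S_j$ and $0$ otherwise. Equations of two curvettes at different points of $E_{\sigma_j}$ have value $M$, and their ratio is not constant on $E_{\sigma_j}$. Hence $d(M)\ge2$. Finally, $S_j$ contains all $u\ge M$, because $M=\sum e_p^2>\sum e_p(e_p-1)$, with sums over the centres on $L$.

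\smallskip
{\bf 2.} {\em $m_{jk}$ is the greatest $b$ with $J_j(M)\subset J_k(b)$.} This inclusion is detected by (\ref{two}).

Statement~\ref{ineq} and (\ref{basic}) give $Mv_k(f)\ge m_{jk}v_j(f)$, so the inclusion holds for $b=m_{jk}$. An equation of $L$ has $v_j=M$ and $v_k=m_{jk}$, so it fails for greater $b$.

\smallskip
{\bf 3.} {\em The numbers {\rm (\ref{one})} determine the representation.}

Let $g\in G$. Choose a linear eigenfunction $x$ of $g$ with $v_j(x)=e$. Among the eigenfunctions $y\in\mx$ for which $(x,y)$ are local coordinates, choose one with the greatest value $b=v_j(y)$; it exists by (\ref{bound}). Let $\lambda$ and $\mu$ be the eigenvalues of $x$ and $y$. The monomials in $x,y$ of value at most $b$ are $y$ and the powers $x^a$ with $ae\le b$. A linear combination of those with one and the same eigenvalue has the least of the values of its terms. Indeed, only $y$ and $x^{b/e}$ could cancel, and this would contradict the choice of $y$. Therefore, for $u\le b$, the number $d_j^{g,\kappa}(u)$ counts these monomials of value $u$ and eigenvalue $\kappa$.

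So either the value $e$ occurs twice, with the eigenvalues $\lambda$ and $\mu$, or it occurs once, with the eigenvalue $\lambda$. In the second case $\mu$ is the first eigenvalue, as $u$ grows, whose occurrence is not accounted for by a power of $x$. We have found the eigenvalues of every $g$ on $\mx/\mx^2$. They give the character of the representation.

\smallskip
{\bf 4.} {\em Let $x$ be a linear eigenfunction of a non-scalar $g$, with eigenvalue $\lambda$. Then $v_j(x)=e$ if and only if $d_j^{g,\lambda}(e)\ne0$.}

This holds because $\mx\cap\OO^{g,\lambda}\subset\C x+\mx^2$, $J_j(e)=\mx$ and $\mx^2\subset J_j(e+1)$.

\smallskip
Now let two collections have the same series. By Step 3 we can identify their planes by an equivariant linear map. Steps 1, 2 and 4 give the hypotheses of Theorem~\ref{top}.
\end{proof}

\section{Topology of curves from the $G$-Poincar\'e series}\label{sec4}

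Let now $v_i(f)=(f\cdot C_i)$ for branches $C_1,\dots,C_r$. Let $C_j$, $j\in I$, be their shifts, and let $C=\bigcup_{j\in I}C_j$. The {\em minimal $G$-resolution graph} is the dual graph of the minimal embedded resolution of $C$, with an arrow for each branch of $C$ and with the action of $G$. Consider the following condition from \cite{Ark}:
\begin{itemize}
\item[$(*)$] no $C_i$ is a smooth branch invariant under a non-scalar element of $G$.
\end{itemize}
For branches from different orbits satisfying $(*)$, it is stated in \cite{Ark} (Theorem 4 of the arXiv version) that the series determines this graph and the equivariant topology of $(\C^2,\bigcup_{i=1}^rC_i)$. In the second assertion the union has to be replaced by $C$.

\begin{example}
Let $G\cong\Z_6$ be generated by $-1$ and $g={\rm diag}(1,\exp(2\pi\sqrt{-1}/3))$. Put $A=\{y=x\}$ and $B=\{y=x+x^2\}$. The collections $(A,gB)$ and $(B,gA)$ satisfy the hypotheses and have the same curve $C$. In its minimal resolution $A$ and $B$ meet the same component. Hence a curvette $\{h=0\}$ at a smooth point of $\pi^{-1}(C)$ has the same $T_h$ for both collections. By \cite[Theorem 2]{RMC} the series depends only on the resolution and on these $T_h$, so the two series are equal.

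Suppose that an equivariant homeomorphism $\psi$ takes $A\cup gB$ to $B\cup gA$. Since $-1$ preserves $A$ but not $B$, one has $\psi(A)=gA$ and $\psi(B)=g^{-1}B$. This is impossible, because $(A\cdot B)=2$ and $(gA\cdot g^{-1}B)=1$.
\end{example}

\begin{theorem}\label{curves}
Let $\{C_i\}$ and $\{C'_i\}$ be collections of branches in the same $G$-plane which satisfy $(*)$ and have the same $G$-Poincar\'e series. Then their minimal $G$-resolution graphs are isomorphic, and an equivariant homeomorphism of $(\C^2,0)$ takes $C$ to $C'$.

If each collection consists of branches from different orbits, the homeomorphism can be chosen to take every $C_i$ to $C'_i$ if and only if $C_i$ and $C'_i$ have the same isotropy group for every $i$.
\end{theorem}

\begin{proof}
Let $\X$ be the minimal embedded resolution of $C$ with at least one blow-up, and let the strict transform $\w C_j$ meet $E_{\sigma_j}$. Every centre lies on a branch of $C$. So $\X$ is the minimal modification for the valuations $\nu_{\sigma_j}$, and $C_j$ is a curvette of $E_{\sigma_j}$. We shall recover the data of Theorem~\ref{top} for these divisorial valuations.

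Put $\mm_\sigma=(m_{\sigma j})_{j\in I}$, and let $\val\sigma$ be the valence of $\sigma$, arrows included. Statement~\ref{marks} with $g=1$ gives the usual Poincar\'e series of the valuations $v_j$, $j\in I$. The formula of \cite{duke,IJM}, valid for any embedded resolution, says that
\begin{equation}\label{AC}
\int_{\P\OO}\prod_{j\in I}t_j^{v_j(f)}\,d\chi=\prod_{\sigma\in\Gamma}(1-\ttt^{\,\mm_\sigma})^{\val\sigma-2},
\end{equation}
where $t^\infty=0$. (Repeating a branch only replaces its variable by a product of variables.) After equal binomials are collected, such a product is unique. Call a vector $\mm$ {\em visible} if $1-\ttt^{\,\mm}$ occurs in it with a non-zero power. The use of ratios in Step 1 and the generators in Step 3 are adapted from \cite{FAOM}.

If $C$ is smooth or a node, then $m_{jk}=1$, $S_j=\Z_{\ge0}$, and no positive power occurs in (\ref{AC}). Step 1 shows that in all other cases a positive power does occur. So in Steps 1--3 we exclude these two cases. By minimality, every component with self-intersection $-1$, in particular the last one created, then has valence at least $3$. Follow the graph from the arrow $C_j$ through vertices $\delta_1=\sigma_j,\delta_2,\dots$ up to the first vertex $\delta_s=\tau_j$ of valence at least $3$.

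\smallskip
{\bf 1.} {\em $\mm_{\tau_j}$ is the longest of the visible vectors $\mm$ which minimize $\sum_km_k/m_j$.}

Let $\tau=\tau_j$, and let $\rho\ne\tau$ be a vertex with $\val\rho\ne2$. By Statement~\ref{ineq},
$$
\mm_\rho\ge\frac{m_{\rho\tau}}{m_{\tau\tau}}\,\mm_\tau,
$$
with equality in the coordinate $j$. Suppose that equality holds in all coordinates. Then the component of $\Gamma\setminus\{\tau\}$ containing $\rho$ has no arrows. It follows that $E_\rho$ appears already in the minimal modification containing $E_\tau$. Otherwise $E_\rho$ would lie over a centre in that modification, and the preimage of this centre is connected, does not contain $E_\tau$, and carries an arrow. The order of $h_\tau$ strictly increases along the chain of blow-ups leading to $E_\tau$, so $m_{\rho\tau}<m_{\tau\tau}$. Thus $\mm_\rho$ either has a greater ratio than $\mm_\tau$, or has the same ratio and is shorter. In particular the factor of $\tau$ in (\ref{AC}) does not cancel.

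\smallskip
{\bf 2.} {\em One has $m_{jk}=\lceil m_{\tau_jk}/n_j\rceil$, where $n_j=\max_k\,(m_{\tau_jk}/m_{\tau_kj})$.}

Put $x_a=m_{\delta_ak}$ for $1\le a\le s$. Put $x_0=1$ if $C_k=C_j$ and $x_0=0$ otherwise. The definition of the matrix $(m_{\sigma\tau})$ gives
$$
x_{a+1}=b_ax_a-x_{a-1}\quad(1\le a<s),\qquad b_a=-E_{\delta_a}^2\ge2.
$$
Hence $x_s=nx_1-n'x_0$, with $n$ and $n'$ independent of $k$. A solution of this recurrence with $0\le x_a\le x_{a+1}$ does not decrease afterwards. The initial values $(x_0,x_1)=(-1,0)$ and $(1,1)$ therefore give $0\le n'<n$. Denote $n$ by $n_j$. Then $m_{jk}=\lceil m_{\tau_jk}/n_j\rceil$, and $m_{\tau_jk}=n_jm_{jk}$ if $C_k\ne C_j$. So $m_{\tau_jk}/m_{\tau_kj}=n_j/n_k$; for $C_k=C_j$ both sides are $1$. The last component created meets at most two others, so it carries an arrow $C_k$, and $n_k=1$ for this arrow. This gives the formula for $n_j$.

\smallskip
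{\bf 3.} {\em $S_j$ is generated by the $j$-th coordinates of the visible vectors and the numbers $m_{jk}$, $k\in I$.}

These are intersection numbers of $C_j$ with curvettes, so they lie in $S_j$. Conversely, apply (\ref{AC}) to $C_j$ alone, on the same $\X$. It shows that $\sum_{u\in S_j}t_j^u$ is obtained from the product (\ref{AC}) by putting $t_k=1$ for $k\ne j$ and dividing by a binomial $1-t_j^{m_{jk}}$ for each other branch of $C$. So all its exponents are sums of the listed numbers.

\smallskip
{\bf 4.} {\em The series determines the data in condition {\rm 2)} of Theorem~{\rm\ref{top}}.}

Let $g$ be non-scalar and let $f\in\OO^{g,\lambda}$ have order $1$. Suppose that $\w f$ meets $\w C_k$. Then their common point is fixed by $g$, so $gC_k=C_k$. Also $m_{{\bf 1}k}\le\ord f=1$ by (\ref{basic}), so $C_k$ is smooth. This contradicts $(*)$. Hence $v_k(f)=\nu_{\sigma_k}(f)$ for all $k$, and these values are bounded by (\ref{bound}). Since $v_j(f)=e_j$ implies $\ord f=1$, Statement~\ref{marks} determines the number $d_j^{g,\lambda}(e_j)$ of (\ref{one}). Step 4 of the proof of Theorem~\ref{div} now applies without change.

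\smallskip
Theorem~\ref{top} gives a diffeomorphism $\psi:\X\to\X'$ which identifies the graphs without arrows and the vectors $\mm_\sigma$. Different vertices among the $\sigma_j$ have different vectors, because principal submatrices of $(m_{\sigma\tau})$ are non-degenerate. So (\ref{AC}) shows that corresponding vertices carry the same number of arrows.

Thus $\psi(\w C)$ and $\w C'$ meet each component $E$ of $\D'$ in two $G_E$-invariant sets of the same size. All $G_E$-orbits of ordinary points of $E$ have one and the same size $N$. For $E=E_{\bf 1}$, both sets consist of ordinary points by $(*)$. Any other $E$ has at most one special point. If it has one, then $N>1$, and an invariant set contains this point exactly when its size is not divisible by $N$. So the two sets have the same special points and the same number of ordinary orbits. By Statement~\ref{move} we can correct $\psi$ so that $\psi(\w C)=\w C'$. This gives the isomorphism of graphs and, after contracting $\D$ and $\D'$, the homeomorphism.

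In the last assertion of the theorem the condition is clearly necessary. If it holds, then $\psi(\w C_i)$ and $\w C'_i$ meet their common component both at the special point or both at ordinary points. So in Statement~\ref{move} we can match them with each other.
\end{proof}

\begin{remark}
In Theorem~\ref{curves}, unlike Theorem~\ref{div}, the action has to be given. For the pair of coordinate axes the series equals $1$ for every scalar action.
\end{remark}

\begin{thebibliography}{99}

\bibitem{duke} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Alexander polynomial of a plane curve singularity via the ring of functions on it. Duke Math. J. 117 (2003), 125--156.

\bibitem{IJM} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Alexander polynomial of a plane curve singularity and integrals with respect to the Euler characteristic. Internat. J. Math. 14 (2003), 47--54.

\bibitem{FAOM} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Poincar\'e series of divisorial valuations in the plane defines the topology of the set of divisors. Funct. Anal. Other Math. 3 (2010); arXiv:0806.4492.

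\bibitem{RMC} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e series of filtrations. Rev. Mat. Complut. 26 (2013), 241--251; arXiv:1005.5656 (whose numbering is used here).

\bibitem{Ark} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e series of filtrations and topology. Ark. Mat. 52 (2014), 43--59; arXiv:1202.4300.

\bibitem{Hilb} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Hilbert function, generalized Poincar\'e series and topology of plane valuations. arXiv:1303.3648.

\bibitem{Doc} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e series and topology of valuations. Doc. Math. 21 (2016), 271--286.

\bibitem{Casas} E.~Casas-Alvero. Singularities of plane curves. London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem{DGN} F.~Delgado, C.~Galindo, A.~N\'u\~nez. Generating sequences and Poincar\'e series for a finite set of plane divisorial valuations. Adv. Math. 219 (2008); arXiv:0806.2856.

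\bibitem{GR} W.~Gignac, M.~Ruggiero. Local dynamics of non-invertible maps near normal surface singularities. arXiv:1704.04726.

\bibitem{Wall} C.T.C.~Wall. Singular points of plane curves. London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\bibitem{yamamoto} M.~Yamamoto. Classification of isolated algebraic singularities by their Alexander polynomials. Topology 23 (1984), 277--287.

\end{thebibliography}

\end{document}
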